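\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\bF}{\mathbb F}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bM}{\mathbb M}
\newcommand{\cF}{\mathcal F}
\newcommand{\cB}{\mathcal B}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title[Cohomology and splitting over $p_+^{1+2}$]
{A short proof of Yagita's theorems on the cohomology and stable splitting of $p$--local finite groups over $p_+^{1+2}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a $p$--local finite group over the extraspecial group $p_+^{1+2}$, with $p$ odd. We show that the cohomology of $BG$ modulo nilpotents and the complete stable splitting of $BG$ can both be read from one basis of the functions on a finite set. Yagita's results for $p=3,7,13$ follow by counting.
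\end{abstract}

\maketitle

\section{Introduction}

Throughout, $p$ is an odd prime and $E=p_+^{1+2}$ is the extraspecial group of order $p^3$ and exponent $p$. We consider a $p$--local finite group $G$ over $E$, for instance a finite group with Sylow $p$--subgroup $E$. Its $p$--completed classifying space is $BG$, and
\[H^*(BG)=H^*(BG;\bZ)/(p,\surd 0),\]
where $\surd 0$ is the ideal of nilpotent elements.

Building on Tezuka--Yagita \cite{TY} and on the classification of Ruiz and Viruel \cite{RV}, Yagita \cite{Y} determined $H^*(BG)$ and the complete stable splitting of $BG$ for $p=3$, for the sporadic and exotic cases at $p=7$, and for the Monster at $p=13$. His proof computes the invariant ring of each Weyl group, intersects it with Dickson invariants, and finds the non-dominant summands group by group. Later Hida and Yagita \cite{HY1,HY2} determined the composition factors of $H^*(BE)$ over the double Burnside algebra, and used them to treat the groups related to $L_3(p)$.

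We give one argument for all $p$ and all $G$. The classes of $H^*(BE)$ are regarded as functions on a finite set on which the Weyl group acts freely. The invariant functions have two distinguished subspaces, and any basis adapted to both gives free generators of $H^*(BG)$ and the list of stable summands. In each example it is then enough to write down the right number of invariants, since a dimension count shows that none is missing. We use no result proved in \cite{Y,HY1,HY2}, and we do not assume the splitting of $BE$ due to Dietz and Priddy \cite{DP}.

Section~\ref{s2} collects the facts on fusion that we need. The general theorems on cohomology and on stable splitting are proved in Sections~\ref{s3} and~\ref{s4}. Sections~\ref{s5}, \ref{s6} and~\ref{s7} apply them to $p=3$, $7$ and $13$. This recovers the splittings of \cite[Theorems 6.2, 9.4, 10.4]{Y} and the rings $H^*(BG)$ of \cite[Sections 6--8, 10]{Y}. The supplement on nilpotent classes in \cite[Section 11]{Y} is not considered here.

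\section{$p$--local finite groups over $E$}\label{s2}

Let $Z=\langle c\rangle$ be the centre of $E$, and identify $E/Z$ with $\bF_p^2$. Then $\Out(E)=GL_2(\bF_p)$, and $g$ sends $c$ to $c^{\det g}$. The subgroups of order $p^2$ are the preimages $A_\ell\cong(\bZ/p)^2$ of the $p+1$ lines $\ell\subset\bF_p^2$. A line is named by its slope in $\bF_p\cup\{\infty\}$. Conjugation by $E$ induces on $A_\ell$ a group $U$ of transvections of order $p$.

Let $\cF$ be the fusion system of $G$. The Weyl group $W=\Out_\cF(E)$ has order prime to $p$. Call $\ell$ \emph{radical} if $\Aut_\cF(A_\ell)\supset SL(A_\ell)$. The corresponding $A_\ell$ are exactly the proper centric radical subgroups \cite[Lemma 4.1]{RV}. An element $w$ of the stabilizer $W_\ell$ has an eigenvalue $\lambda(w)$ on $\ell$, and its determinant on $A_\ell$ is
\[\chi(w)=\lambda(w)\det w.\]

\begin{lemma}\label{fusion}
\textup{(1)} $\cF$ is generated by $\Aut_\cF(E)$ and the groups $SL(A_\ell)$ with $\ell$ radical.

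\textup{(2)} If $\ell$ is radical and $\xi\in\bF_p^*$, then some $w\in W_\ell$ has $\lambda(w)=\xi$ and $\det w=\xi^{-1}$.
\end{lemma}

\begin{proof}
Let $\ell$ be radical, and let $K$ be the normalizer of $U$ in $\Aut_\cF(A_\ell)$. By the extension axiom, every element of $K$ extends to an element of $\Aut_\cF(E)$. By the Frattini argument, $\Aut_\cF(A_\ell)=SL(A_\ell)K$. So (1) follows from Alperin's fusion theorem \cite[Theorem A.10]{BLO}. For (2), extend an element of $SL(A_\ell)$ which acts by $\xi^{-1}$ on $Z$.
\end{proof}

Stably, $BG$ is the summand of $BE$ cut out by the characteristic idempotent of $\cF$ \cite{R}. Let $h$ be an additive contravariant functor from $p$--complete spectra to $\bZ_p$--modules. The image of this idempotent on $h(BE)$ is the set of $\cF$--stable elements (\cite[Corollary 6.4]{R}, \cite[Proposition 2.5]{RY}). By Lemma~\ref{fusion}(1), this means
\begin{equation}\label{stable}
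h(BG)=\{x\in h(BE)^W \ :\ x|A_\ell \text{ is $SL(A_\ell)$--invariant for every radical }\ell\}.
\end{equation}

The classification \cite[Tables 1.1, 1.2]{RV} is used only in the examples, where it supplies $W$ and the set of radical lines.

\section{Cohomology}\label{s3}

We recall $H^*(BE)$ from Lewis \cite{Lew} and Leary \cite{Le} (see also \cite{TY}). It is a polynomial ring $R[v]$, where
\[R=\bF_p[y_1,y_2]/(y_1^py_2-y_1y_2^p)\oplus\bF_p\{C\},\qquad
Cy_i=y_i^p,\quad C^2=y_1^{2p-2}+y_2^{2p-2}-y_1^{p-1}y_2^{p-1},\]
and $|y_i|=2$, $|C|=2p-2$, $|v|=2p$. The group $GL_2(\bF_p)$ acts on $y_1,y_2$ as on the coordinates of $\bF_p^2$, fixes $C$, and multiplies $v$ by $\det$. Take $0\ne e=(e_1,e_2)\in\ell$ and a lift $\tilde e\in A_\ell$. Then $H^*(BA_\ell)=\bF_p[y,u]$ with $y,u$ dual to $\tilde e,c$, and
\[y_i|A_\ell=e_iy,\qquad C|A_\ell=y^{p-1},\qquad v|A_\ell=u^p-y^{p-1}u.\]
We write $v$ also for $v|A_\ell$. Put
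\[V=v^{p-1},\quad D_1=C^p+V,\quad D_2=CV,\qquad CA=\bF_p[C,V]\supset DA=\bF_p[D_1,D_2].\]
The ring $CA$ restricts injectively to $A_\ell$. Dickson's theorem \cite{Di} says that
\begin{equation}\label{dickson}
H^*(BA_\ell)^{SL(A_\ell)}=\bF_p[D_1,yv]=DA\{1,yv,\dots,(yv)^{p-2}\}.
\end{equation}
Here and below, braces enclose a free basis.

\begin{lemma}\label{reduced}
The description \eqref{stable} also holds for the rings $H^*(B-)$.
\end{lemma}

\begin{proof}
It holds for integral cohomology in positive degrees. In those degrees $(p,\surd0)$ consists exactly of the nilpotent classes, so $H^*(BG)\to H^*(BE)$ is injective. Conversely, let $x\in H^{2n}(BE)$, $n>0$, satisfy the conditions in \eqref{stable}. Lift $x$ to an integral class and average over $W$. As $H^{2n}(BA_\ell;\bZ)=H^{2n}(BA_\ell)$, the lift still satisfies the conditions.
\end{proof}

Now let $GL_2(\bF_p)$ act on the finite set
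\[\Omega=(\bF_p^2-\{0\})\times\bF_p^*\qquad\text{by}\qquad g(e,t)=(ge,\det(g)t),\]
and let $\Phi$ be the algebra of functions $\Omega\to\bF_p$. It is the direct sum of the spaces
\[\Phi_{r,k}=\{f\ :\ f(\alpha e,\beta t)=\alpha^r\beta^kf(e,t)\text{ for }\alpha,\beta\in\bF_p^*\},\qquad 0\le r,k\le p-2.\]
We call $(r,k)$ the \emph{bidegree}, and read it modulo $p-1$. An element of $\Phi_{r,k}$ is given by one arbitrary value over each line, so $\dim\Phi_{r,k}=p+1$. Sending $y_1,y_2,v$ to the coordinates $e_1,e_2,t$, and $C$ to $1$, defines an equivariant ring map $H^*(BE)\to\Phi$. We call the image of a class its \emph{function}.

Let $S^q$ be the space of forms of degree $q$ in $y_1,y_2$, and let $R_q$ be the part of $R$ of degree $2q$. A form vanishes on all lines only if it is a multiple of $y_1^py_2-y_1y_2^p$. Also $\sum_{i\in\bF_p}i^n=0$ for $0\le n\le p-2$, so
\begin{equation}\label{sumzero}
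\textstyle\sum_{e\ne0}f(e)=0\qquad\text{for } f\in S^{p-1}.
\end{equation}
In particular the constant function $1$ is not in $S^{p-1}$. Hence $R_q\to\Phi_{q,0}$ is injective for every $q$. Comparing dimensions, it is bijective for $q\ge p-1$, while $R_q=S^q$ for $q\le p-2$.

Identify a class in $R_{r+i(p-1)}v^{k+j(p-1)}$ having function $f$ with $C^iV^j\otimes f$. We obtain an equivariant embedding of $CA$--modules
\begin{equation}\label{model}
H^*(BE)=\bigoplus_{r,k}\bigl(CA\otimes S^rv^k+C\cdot CA\otimes\Phi_{r,k}\bigr)\ \subset\ CA\otimes\Phi .
\end{equation}
For $f\in\Phi_{r,k}$, the class $g\otimes f$ restricts to $f(e,1)\,g\,y^rv^k$ on $A_\ell$.

Let $T=\Phi^W$, and consider its two bigraded subspaces
\[I=\bigoplus_{0\le r,k\le p-2}(S^rv^k)^W,\qquad J=\{f\in T\ :\ f\text{ vanishes over every radical line}\}.\]
Lemma~\ref{fusion}(2) gives $f(e,1)=f(\xi e,\xi^{-1})=\xi^{r-k}f(e,1)$ for $f\in T_{r,k}$ and $e$ on a radical line. Thus
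\begin{equation}\label{offdiag}
J_{r,k}=T_{r,k}\qquad\text{for }r\ne k.
\end{equation}
As for any two subspaces, there is a bihomogeneous basis $\cB$ of $T$ which contains a basis of $I$ and a basis of $J$. We call such a basis \emph{adapted}.

\begin{thm}\label{cohom}
Let $\cB$ be an adapted basis. Then $H^*(BG)$ is the direct sum, over $f\in\cB$, of the following free modules of rank one:
\[\begin{array}{c|cc}
 & f\in I & f\notin I\\ \hline
f\in J & CA\{1\otimes f\} & CA\{C\otimes f\}\\
f\notin J & DA\{1\otimes f\} & DA\{CV\otimes f\}
\end{array}\]
\end{thm}

\begin{proof}
A $W$--invariant element of $CA\otimes\Phi$ is uniquely a sum $x=\sum_{f\in\cB}g_f\otimes f$ with $g_f\in CA$. By \eqref{model}, it lies in $H^*(BE)$ if and only if $C$ divides $g_f$ for every $f\notin I$.

The monomials $y^rv^k$ with $0\le r,k\le p-2$ are independent over $CA$. So by \eqref{dickson} and \eqref{offdiag}, the restriction of $x$ to a radical $A_\ell$ is $SL(A_\ell)$--invariant if and only if
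\[\sum_{f\in\cB\cap T_{k,k}}f(e,1)\,g_f\in DA\qquad\text{for every }k.\]
The functions $f\in\cB-J$ are linearly independent over the radical lines. Reading the condition in the vector space $CA/DA$, we see that it holds for all radical $\ell$ if and only if $g_f\in DA$ for every $f\notin J$.

Thus the conditions of Lemma~\ref{reduced} concern each $g_f$ separately. Finally $DA\cap C\cdot CA=D_2\cdot DA$, because $D_1\equiv V$ and $D_2\equiv0$ modulo $C$.
\end{proof}

To recognize an adapted basis we need the dimensions of $T$ and $I$. Put
\[n_{q,k}=\dim(S^qv^k)^W\quad(0\le q\le p-1),\qquad N=(p-1)(p^2-1)/|W|.\]

\begin{lemma}\label{count}
We have $\dim T=N$, $\ \dim T_{0,k}=n_{0,k}+n_{p-1,k}$, and
\[\sum_{r\ne0,\ k}\dim T_{r,k}=2\sum_{r\ne0,\ k}\dim I_{r,k}.\]
\end{lemma}

\begin{proof}
Point stabilizers of $\Omega$ in $GL_2(\bF_p)$ have order $p$, so $W$ acts freely and $\dim T=|\Omega|/|W|=N$. The second formula follows from $\Phi_{0,k}=\bF_pv^k\oplus S^{p-1}v^k$.

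The invariant pairing $\sum_\Omega ff'$ is perfect between $\Phi_{r,k}$ and $\Phi_{p-1-r,-k}$. The subspaces $S^rv^k$ and $S^{p-1-r}v^{-k}$ are orthogonal by \eqref{sumzero}, and their dimensions add up to $p+1$. Hence $\Phi_{r,k}/S^rv^k$ is dual to $S^{p-1-r}v^{-k}$. Since $p\nmid|W|$, we get $\dim T_{r,k}=n_{r,k}+n_{p-1-r,-k}$. Now sum over $1\le r\le p-2$ and all $k$.
\end{proof}

\begin{rem}
The duality in this proof is a form of Glover's isomorphism \cite[(5.7)]{Gl}, which also appears in \cite[Lemma 4.3]{HY1}.
\end{rem}

We say that a class in $R_qv^j$ has \emph{type} $(q,k)$, where $0\le k\le p-2$ is the residue of $j$ modulo $p-1$.

\begin{cor}\label{test}
Let $\cB_D$ and $\cB_C$ be lists of $W$--invariant classes, $N$ classes in all. Suppose that each lies in some $R_qv^j$ with $q\le2p-3$, and that $j\le p-2$, except that $p-1\le j\le 2p-3$ for the members of $\cB_D$ with $q\ge p-1$. Assume the following.
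\begin{enumerate}
\item[(i)] The functions of $\cB_C$ are independent and vanish over the radical lines. The functions of $\cB_D$ are independent over the radical lines.
\item[(ii)] Every invariant $v^k$ with $0\le k\le p-2$ is listed, and there are as many members with $q\ge p$ as with $1\le q\le p-2$.
\end{enumerate}
Then the functions form an adapted basis, and $H^*(BG)=DA\{\cB_D\}\oplus CA\{\cB_C\}$.
\end{cor}

\begin{proof}
By (i) and Lemma~\ref{count}, the functions form a basis of $T$ and those of $\cB_C$ span $J$. By (ii) and Lemma~\ref{count}, those with $q\le p-2$ span $I$. The listed classes are then the generators in Theorem~\ref{cohom}.
\end{proof}

Independence needs to be checked only among members of the same bidegree. If there is a radical line, then $\det W=\bF_p^*$ by Lemma~\ref{fusion}(2), so the only invariant $v^k$ in (ii) is $1$.

\section{Stable splitting}\label{s4}

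In this section classifying spaces are regarded as $p$--complete suspension spectra. We use two general results.

The first is the Segal conjecture \cite{C,LMM}. For $p$--groups $P$ and $Q$, the stable maps $BP\to BQ$ are spanned over $\bZ_p$ by the composites of a transfer $BP\to BP'$, where $P'\le P$, with a map induced by a homomorphism $P'\to Q$. In particular the Krull--Schmidt theorem applies. For an indecomposable summand $X$ of $BE$, put
\[\mu(Y)=\{Y,X\}\big/\{f\ :\ fg\text{ is not invertible for any }g\colon X\to Y\}.\]
This is an additive contravariant functor. Its dimension over the residue field of $\{X,X\}$ is the multiplicity of $X$ in $Y$.

The second is Nishida's description of the summands \cite{N} (see also \cite{BF,MP}). Each $X$ is a \emph{dominant} summand of $BQ$ for some $1\ne Q\le E$. This means that $X$ is a summand of $BQ$, and $\mu(BP)=0$ for $|P|<|Q|$. The dominant summands of $BQ$ correspond bijectively to the simple $\bF_p[\Out(Q)]$--modules, by $X\mapsto M=\mu(BQ)$.

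The simple modules of $GL_2(\bF_p)$ are the $S^q\otimes\det^k$ with $0\le q\le p-1$ and $0\le k\le p-2$. Those of $\Out(\bZ/p)$ are the characters $\alpha\mapsto\alpha^q$ with $1\le q\le p-1$. All are absolutely simple, so the residue fields above are $\bF_p$. The usual names are
\[\begin{array}{c|ccc}
X & X_{q,k} & L(2,k) & L(1,q)\\ \hline
Q & E & (\bZ/p)^2 & \bZ/p\\
M & S^q\otimes\det^k & S^{p-1}\otimes\det^k & \alpha\mapsto\alpha^q
\end{array}\]
and $M(2)=L(2,0)\vee L(1,p-1)$.

\begin{lemma}\label{detect}
Let $X$ be a dominant summand of $BQ$, and let $P$ be a $p$--group.

\textup{(1)} $\mu(BP)$ is spanned by the elements $\tr_{P'}^P\varphi^*m$ with $P'\le P$, $\varphi\colon P'\to Q$ and $m\in M$.

\textup{(2)} If $0\ne x\in\mu(BP)$, then $\iota^*x\ne0$ for some injective homomorphism $\iota\colon Q\to P$.
\end{lemma}

\begin{proof}
Since $X$ is a retract of $BQ$, every map $BP\to X$ factors through $BQ$. This gives (1). If $x\neq0$, then $g^*x\ne0$ for some $g\colon X\to BP$. Extending $g$ over $BQ$, we find that one of the spanning maps $BQ\to BP$ detects $x$. A spanning map which is not induced by an injection $Q\to P$ factors through the classifying space of a smaller group, where $\mu$ vanishes.
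\end{proof}

Let $m_k$ be the number of $W$--orbits of non-radical lines $\ell$ such that $\chi^k=1$ on $W_\ell$. An element $w\in W_\ell$ multiplies the values of $f\in\Phi_{k,k}$ over $\ell$ by $\chi(w)^k$. Hence
\begin{equation}\label{mk}
m_k=\dim J_{k,k}.
\end{equation}

\begin{thm}\label{split}
The complete stable splitting of $BG$ is
\[BG\sim\bigvee_{q,k}n_{q,k}X_{q,k}\ \vee\ m_0M(2)\ \vee\ \bigvee_{k=1}^{p-2}\bigl(m_kL(2,k)\vee n_{k,0}L(1,k)\bigr).\]
\end{thm}

\begin{proof}
For each $X$ we find $\mu(BE)$ and apply \eqref{stable} to $h=\mu$.

\emph{The case $Q=E$.} Here $\mu(BE)=S^qv^k$ and $\mu(BA_\ell)=0$, so $\mu(BG)=(S^qv^k)^W$.

\emph{The case $Q=(\bZ/p)^2$, $M=S^q\otimes\det^k$.} By Lemma~\ref{detect}(2), restriction embeds $\mu(BE)$ in $\bigoplus_\ell\mu(BA_\ell)$. Consider the spanning elements of Lemma~\ref{detect}(1). Those with $|P'|\le p$ are zero. Those with $P'=E$ restrict to zero, because $\varphi$ kills $Z$ and so is not injective on any $A_\ell$. By the double coset formula, $\tr_{A_\ell}^Ex$ restricts to $\sum_{g\in U}g^*x$ on $A_\ell$. On every other $A_{\ell'}$ it restricts to a transfer from $Z$, which is zero. Thus
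\[\mu(BE)\cong\bigoplus_\ell\Bigl(\sum_{g\in U}g^*\Bigr)\mu(BA_\ell).\]
The sum over $U$ sends $y^{q-n}u^n$ to $\sum_{i\in\bF_p}y^{q-n}(u+iy)^n$. This is $-y^{p-1}$ if $n=q=p-1$, and zero otherwise.

So $X$ does not occur unless $q=p-1$, that is, $X=L(2,k)$. In that case the summand indexed by $\ell$ is spanned by $y^{p-1}\otimes\det^k$. This vector is not $SL(A_\ell)$--invariant, and $W_\ell$ acts on it by $\chi^k$. Hence $\mu(BG)$ consists of the $W$--invariant families which are zero at the radical lines, and it has dimension $m_k$.

\emph{The case $Q=\bZ/p$, $X=L(1,q)$.} An element $g\in E-\{1\}$ is the same as an injection $\bZ/p\to E$. So by Lemma~\ref{detect}(2), $\mu(BE)$ is a space of functions $E-\{1\}\to M\cong\bF_p$. By the double coset formula, the spanning elements are the multiples of
\[g\longmapsto\sum_{hP'\in E/P',\ h^{-1}gh\in P'}\varphi(h^{-1}gh)^q .\]
If $|P'|=p$, each element of $P'$ occurs as $h^{-1}gh$ for $0$ or $|C_E(g)|/p$ cosets, so the sum is zero. If $P'=E$, we get the $q$th powers of the linear forms on $E/Z$, and these span $S^q$. If $P'=A_\ell$, the sum is zero outside $A_\ell-Z$, and on $A_\ell-Z$ it is $\sum_{i\in\bF_p}(\varphi(g)+i\varphi(c))^q$. This equals $0$ for $q\le p-2$, and $-\varphi(c)^{p-1}$ for $q=p-1$.

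Thus all these functions vanish on $Z$, and $\mu(BE)$ is $S^q$ for $q\le p-2$ and $\Phi_{0,0}$ for $q=p-1$. Since $SL(A_\ell)$ is transitive on $A_\ell-\{1\}$, the condition in \eqref{stable} says that the function vanishes over the radical lines. By \eqref{offdiag} and \eqref{mk}, $\mu(BG)$ has dimension $n_{q,0}$ for $q\le p-2$, and $m_0$ for $q=p-1$.
\end{proof}

\begin{rem}
Lemma~\ref{detect} is the principle behind the multiplicity formulas of Benson--Feshbach \cite{BF}, Martino--Priddy \cite{MP} and Webb \cite{W}. For $G=E$, the theorem is that of Dietz and Priddy \cite{DP}. The sum over $U$, and formulas for the multiplicities other than $m_k$ with $k\ne0$, already appear in \cite[Section 4]{Y}.
\end{rem}

Lemma~\ref{count} and \eqref{mk} let us read the splitting from the cohomology.

\begin{cor}\label{read}
Write $H^*(BG)=DA\{\cB_D\}\oplus CA\{\cB_C\}$ as in Corollary~\ref{test}. Then $BG$ is stably the wedge of the following summands. A generator of type $(q,k)$ contributes
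\begin{enumerate}
\item $X_{q,k}$, if $q\le p-1$;
\item $L(1,q)$, if $k=0$ and $1\le q\le p-2$;
\item $L(2,k)$, or $M(2)$ when $k=0$, if it lies in $\cB_C$ and $q\equiv k\pmod{p-1}$.
\end{enumerate}
\end{cor}

In the diagrams below, $G\xleftarrow{\,Y\,}G'$ means $BG'\sim BG\vee Y$.

\section{Cohomology and splitting for $p=3$}\label{s5}

Identify $\bF_3^2$ with $\bF_9$ by $e\mapsto e_1+e_2\sqrt{-1}$. Up to conjugacy, $W$ lies in the group $SD_{16}$ generated by $\bZ/8=\bF_9^*$ and conjugation. Its other subgroups, up to conjugacy in $GL_2(\bF_3)$, are $Q_8=SD_{16}\cap SL_2(\bF_3)$, the monomial group $D_8$, the diagonal group $(\bZ/2)^2$, the group $\bZ/4=\langle\sqrt{-1}\rangle$, the groups $\langle-1\rangle$ and $\langle\tau\rangle$ with $\tau=\diag(-1,1)$, and the trivial group. By \cite{RV} there are fifteen fusion systems over $E$, and they are listed in the theorem below.

Put $s=y_1^2+y_2^2$ and $C'=C-s$. The function $s$ is $1$ over the lines $0,\infty$ and $-1$ over the lines $\pm1$. It is invariant under $D_8$, and a generator of $\bF_9^*$ changes the signs of both $s$ and $v$.

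\begin{thm}\label{p3}
For $p=3$ we have $H^*(BG)=DA\{\cB_D\}\oplus CA\{\cB_C\}$ with the following lists.
{\small
\[\begin{array}{l|c|c|l|l}
G & W & \text{radical} & \cB_D & \cB_C\\ \hline
J_4 & SD_{16} & \text{all} & 1 & \\
{}^2F_4(2)' & D_8 & \text{all} & 1,\ Vs & \\
M_{24} & D_8 & 0,\infty & 1 & C'\\
M_{12} & (\bZ/2)^2 & 0,\infty & 1,\ Vy_1^2 & C',\ y_1y_2v\\
3^2{:}GL_2(3) & (\bZ/2)^2 & 0 & 1 & C',\ y_2^2,\ y_1y_2v\\
3^2{:}SL_2(3) & \langle\tau\rangle & 0 & 1,\ y_1v & C',\ y_2^2,\ y_1y_2v,\ y_2,\ y_1^2y_2,\ y_1y_2^2v\\ \hline
E{:}W & SD_{16} & \text{none} & & 1\\
 & Q_8 & & & 1,\ v\\
 & \bZ/8 & & & 1,\ sv\\
 & D_8 & & & 1,\ s\\
 & \bZ/4 & & & \{1,s\}\{1,v\}\\
 & (\bZ/2)^2 & & & 1,\ y_1^2,\ y_2^2,\ y_1y_2v\\
 & \langle-1\rangle & & & \{1,y_1^2,y_1y_2,y_2^2\}\{1,v\}\\
 & \langle\tau\rangle & & & 1,\ y_1^2,\ y_2^2,\ y_1y_2v,\ y_2,\ y_1^2y_2,\ y_1v,\ y_1y_2^2v\\
 & 1 & & & \{1,y_1^2,y_1y_2,y_2^2,y_1,y_2,y_1^2y_2,y_1y_2^2\}\{1,v\}
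\end{array}\]}
Moreover $BJ_4\sim X_{0,0}$, and
{\small
\begin{align*}
&J_4\xleftarrow{X_{2,0}}{}^2F_4(2)'\xleftarrow{M(2)}M_{24}\xleftarrow{X_{2,0}\vee X_{2,1}}M_{12}\xleftarrow{M(2)}3^2{:}GL_2(3),\\
&3^2{:}GL_2(3)\xleftarrow{X_{1,0}\vee X_{1,1}\vee L(2,1)\vee L(1,1)}3^2{:}SL_2(3),\qquad
J_4\xleftarrow{M(2)}E{:}SD_{16}\xleftarrow{X_{0,1}}E{:}Q_8,\\
&E{:}SD_{16}\xleftarrow{X_{2,0}\vee M(2)}E{:}D_8\xleftarrow{X_{2,0}\vee X_{2,1}\vee M(2)}E{:}(\bZ/2)^2\xleftarrow{X_{1,0}\vee X_{1,1}\vee2L(2,1)\vee L(1,1)}E{:}\langle\tau\rangle,\\
&E{:}SD_{16}\xleftarrow{X_{2,1}}E{:}\bZ/8\xleftarrow{X_{2,0}\vee X_{0,1}\vee M(2)}E{:}\bZ/4\xleftarrow{2X_{2,0}\vee2X_{2,1}\vee2M(2)}E{:}\langle-1\rangle,\\
&E{:}\langle-1\rangle\xleftarrow{2X_{1,0}\vee2X_{1,1}\vee4L(2,1)\vee2L(1,1)}E.
\end{align*}}
\end{thm}

\begin{proof}
Each row consists of $N=16/|W|$ invariants, with as many of degree $3$ as of degree $1$ in $y_1,y_2$. The class $v$ is listed exactly when $\det W=1$. The functions $1,y_1^2,y_1y_2,y_2^2$ form a basis of $\Phi_{0,0}$, and $y_1,y_2,y_1^2y_2,y_1y_2^2$ form a basis of $\Phi_{1,0}$. Since $C'$ and $y_1y_2$ vanish exactly over $0,\infty$, and $y_2$ exactly over $0$, condition (i) follows. Apply Corollaries~\ref{test} and~\ref{read}.
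\end{proof}

\begin{rem}
For the Thompson group at $p=5$ we have $|W|=96$, so $N=1$. As for $J_4$, this gives $H^*(BTh)=DA$ and $BTh\sim X_{0,0}$.
\end{rem}

\section{Cohomology and splitting for $p=7$}\label{s6}

The Weyl groups of the sporadic and exotic systems fall into two families. We keep the coordinates and the names used in \cite{Y}.

For the first family, identify $\bF_7^2$ with $\bF_{49}$ by $e\mapsto e_1+e_2\sqrt{-1}$. The groups $3D_8$, $3SD_{16}$ and $3SD_{32}$ are generated by conjugation together with the subgroup of $\bF_{49}^*$ of order $12$, $24$ and $48$ respectively. (The second is isomorphic to $\bZ/3\times D_{16}$.) The orbits of $3D_8$ on lines are
\[O_1=\{0,\infty\},\qquad O_2=\{\pm1\},\qquad O_3=\{\pm2,\pm3\}.\]
With $s=y_1^2+y_2^2$, put
\[a=sv^2,\qquad b=y_1^2y_2^2v^4,\qquad d=y_1y_2(y_2^2-y_1^2)v,\qquad C'=C-s^3.\]
These are invariant under $3D_8=\langle2,\sqrt{-1},\diag(1,-1)\rangle$. An element $z\in\bF_{49}^*$ multiplies both $s$ and $v$ by $z^8$. So $a$ and $C'$ are invariant under $3SD_{16}$, and $a^2$ is invariant under $3SD_{32}$. The function $s^3$ is $1$ over $O_1\cup O_2$ and $-1$ over $O_3$.

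For the second family, $3S_3$ is generated by $\diag(2,1)$ and the exchange of coordinates, $6S_3=\langle3S_3,-1\rangle$, and $6^2{:}2=\langle3S_3,\diag(-1,1)\rangle$. The orbits of $3S_3$ are
\[P_1=\{0,\infty\},\qquad P_2=\{1,2,4\},\qquad P_3=\{3,5,6\}.\]
Let $\varepsilon_i\in R_6$ be the class whose function is $1$ over $P_i$ and $0$ elsewhere, and put
\[\bar a=y_1^3+y_2^3,\qquad\bar b=y_1y_2v^2,\qquad\bar d=(y_1^3-y_2^3)v^3.\]
These are invariant under $3S_3$. The element $-1$ fixes $\bar b$ and the $\varepsilon_i$, and changes the signs of $\bar a$ and $\bar d$. The element $\diag(-1,1)$ fixes $\varepsilon_1$ and $\bar b^2$. The function $\bar b^3$ is $1$ over $P_2$ and $-1$ over $P_3$.

The types of these classes, and the lines over which they are nonzero, are as follows.
{\small
\[\begin{array}{c|cccc|cccc}
 & a & b & d & C' & \bar a & \bar b & \bar d & \varepsilon_i\\ \hline
\text{type} & (2,2) & (4,4) & (4,1) & (6,0) & (3,0) & (2,2) & (3,3) & (6,0)\\
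\text{support} & \text{all} & O_2\cup O_3 & O_3 & O_3 & P_1\cup P_2 & P_2\cup P_3 & P_1\cup P_3 & P_i
\end{array}\]}

\begin{thm}\label{p7}
For $p=7$ we have $H^*(BG)=DA\{\cB_D\}\oplus CA\{\cB_C\}$ with the following lists.
{\small
\[\begin{array}{l|c|c|c|l|l}
G & W & N & \text{radical} & \cB_D & \cB_C\\ \hline
RV_3 & 3SD_{32} & 3 & \text{all} & 1,a^2,a^4 & \\
RV_2 & 3SD_{16} & 6 & \text{all} & 1,a,\dots,a^5 & \\
O'N{:}2 & 3SD_{16} & 6 & O_1\cup O_2 & 1,a,a^2 & C'\{1,a,a^2\}\\
O'N & 3D_8 & 12 & O_1\cup O_2 & \{1,b\}\{1,a,a^2\} & \{C',d\}\{1,a,a^2\}\\ \hline
RV_1 & 6^2{:}2 & 4 & \text{all} & 1,\bar b^2,\bar b^4,V\varepsilon_1 & \\
Fi_{24} & 6^2{:}2 & 4 & P_2\cup P_3 & 1,\bar b^2,\bar b^4 & \varepsilon_1\\
Fi_{24}' & 6S_3 & 8 & P_2\cup P_3 & 1,\bar b,\dots,\bar b^5 & \varepsilon_1,\ \bar a\bar d\\
He{:}2 & 6S_3 & 8 & P_3 & 1,\bar b,\bar b^2 & \varepsilon_1,\ \bar a\bar d,\ \varepsilon_2\{1,\bar b,\bar b^2\}\\
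He & 3S_3 & 16 & P_3 & \{1,\bar d\}\{1,\bar b,\bar b^2\} & \varepsilon_1\{1,\bar a,\bar d\},\ \bar a\bar d,\ \{\varepsilon_2,\bar a\}\{1,\bar b,\bar b^2\}
\end{array}\]}
Moreover $BRV_3\sim X_{0,0}\vee X_{4,4}$, $\ BRV_1\sim X_{0,0}\vee X_{4,4}\vee X_{6,0}$, and
{\small
\begin{align*}
&RV_3\xleftarrow{X_{6,0}\vee X_{2,2}}RV_2\xleftarrow{M(2)\vee L(2,2)\vee L(2,4)}O'N{:}2\xleftarrow{X_{6,0}\vee X_{4,4}\vee X_{4,1}\vee X_{6,3}}O'N,\\
&RV_1\xleftarrow{M(2)}Fi_{24}\xleftarrow{X_{6,0}\vee X_{6,3}\vee X_{2,2}}Fi_{24}'\xleftarrow{M(2)\vee L(2,2)\vee L(2,4)}He{:}2,\\
&He{:}2\xleftarrow{X_{3,0}\vee X_{5,2}\vee X_{3,3}\vee X_{5,5}\vee L(2,3)\vee L(1,3)}He.
\end{align*}}
\end{thm}

\begin{proof}
Each row consists of $N=288/|W|$ invariants. By the table of supports, the members of $\cB_C$ are nonzero and vanish over the radical lines, while those of $\cB_D$ do not vanish there. The members which share a bidegree are:
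\begin{itemize}
\item for $O'N$, the triples $(1,ab,C')$, $(a,a^2b,C'a)$, $(a^2,b,C'a^2)$, and for $O'N{:}2$ their outer terms;
\item for $He$, the tuples $(1,\varepsilon_1,\varepsilon_2)$, $(\bar b,\varepsilon_2\bar b)$, $(\bar b^2,\varepsilon_2\bar b^2)$, $(\bar d,\varepsilon_1\bar d)$, $(\bar a,\varepsilon_1\bar a)$, and for $He{:}2$ the first three of these;
\item $(1,\varepsilon_1)$ for $Fi_{24}$, and $(1,V\varepsilon_1)$ for $RV_1$;
\item the pairs $(a^j,a^{j+3})$ for $RV_2$, and $(1,\bar b^3,\varepsilon_1)$, $(\bar b,\bar b^4)$, $(\bar b^2,\bar b^5)$ for $Fi_{24}'$.
\end{itemize}
In the first three items, (i) follows from the supports. In the last, it holds because $a^3$, respectively $\bar b^3$, takes both values $\pm1$ over the radical lines.

For (ii), the number of members with $1\le q\le5$ and the number with $q\ge7$ are both $1,2,2,4,1,1,2,2,6$, in the order of the rows. Apply Corollaries~\ref{test} and~\ref{read}.
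\end{proof}

\begin{rem}
The generators of \cite[Section 8]{Y} are related to ours by
\[\bar c'=C+y_1^3y_2^3=\varepsilon_1+2\varepsilon_2,\qquad \bar a^2=\varepsilon_1+4\varepsilon_2,\qquad \bar c''=-\varepsilon_1,\]
and they give other adapted bases. Two misprints in \cite[Theorem 8.4]{Y} should be corrected: $\bar a^3/V$ should be $\bar b^3/V$, and the last generator $\bar a^2\bar c'$ should be $\bar a\bar c'$.
\end{rem}

\section{The Monster group for $p=13$}\label{s7}

For $G=\bM$, the group $W=3\times4S_4$ has order $288$ and contains the scalars, with quotient $S_4$. The set $O$ of radical lines has six elements \cite{RV}. We need no matrices for $W$.

The stabilizer of a line in $S_4$ is cyclic, so every orbit has at least six lines. Thus $O$ is one orbit, and the other eight lines form an orbit $O'$. Let $u_6$ and $u_8$ be products of linear forms vanishing exactly over $O$ and over $O'$. The group $W$ multiplies each of them by a character. Let $\varepsilon\in R_{12}$ have the function which is $0$ over $O$ and $1$ over $O'$.

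\begin{lemma}
The classes $u_8v^8$ and $u_6v^3$ are $W$--invariant.
\end{lemma}

\begin{proof}
For $\ell\in O$, the group $W_\ell$ has order $48$, and the kernel of $\chi$ on it has order $12$ by Lemma~\ref{fusion}(2). So $\chi^4=1$ on $W_\ell$. The function $u_8v^8$ is nonzero over $\ell$, and $W_\ell$ multiplies it there by $\chi^8=1$. Hence its character is trivial on every $W_\ell$ with $\ell\in O$. These subgroups generate $W$, because they contain the scalars and the $4$--cycles generate $S_4$.

As a polynomial, $u_6u_8$ is a nonzero multiple of $y_1^{13}y_2-y_1y_2^{13}$, which has character $\det$. Since $u_8$ has character $\det^{-8}$, the character of $u_6$ is $\det^9=\det^{-3}$.
\end{proof}

\begin{thm}\label{p13}
For $p=13$ we have
\begin{gather*}
H^*(B\bM)=DA\{1,\ u_8v^8,\ (u_8v^8)^2\}\oplus CA\{\varepsilon,\ u_6v^3,\ (u_6v^3)^2,\ (u_6v^3)^3\},\\
B\bM\sim X_{0,0}\vee X_{8,8}\vee X_{12,0}\vee X_{6,3}\vee X_{12,6}\vee M(2),\\
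B(E{:}W)\sim B\bM\vee M(2)\vee L(2,4)\vee L(2,8).
\end{gather*}
\end{thm}

\begin{proof}
Here $N=12\cdot168/288=7$. The seven listed invariants have types
\[(0,0),\ (8,8),\ (16,4);\qquad(12,0),\ (6,3),\ (12,6),\ (18,9).\]
The last four are supported over $O'$, the first three are nonzero over $O$, and only $1$ and $\varepsilon$ share a bidegree. Two have $1\le q\le11$ and two have $q\ge13$. So Corollaries~\ref{test} and~\ref{read} give the first two formulas.

For $E{:}W$ the orbit $O$ is no longer radical. Since $\chi$ has order $4$ on its stabilizers, $m_0$, $m_4$ and $m_8$ each increase by one, and Theorem~\ref{split} gives the last formula.
\end{proof}

\begin{rem}
The generator $u_{12}-5u_{12}'-3C$ of \cite[Theorem 10.3]{Y} is a scalar multiple of $\varepsilon$, since $J_{0,0}$ has dimension one.
\end{rem}

\end{document}
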